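\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of the Superdiffusive Local Limit Theorem\\
for the Elephant Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\keywordsandmsc}{%
  \begingroup
  \renewcommand{\thefootnote}{}%
  \footnotetext{%
    \noindent\textbf{Keywords.}
    Elephant random walk; local limit theorem; characteristic function;
    Fourier inversion.

    \noindent\textbf{2020 Mathematics Subject Classification.}
    60F05, 60E10, 60G50.%
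  }%
  \endgroup}

\begin{document}
\maketitle
\keywordsandmsc

\begin{abstract}
Consider the Elephant Random Walk (ERW) $(S_n)_{n\geq1}$ on $\Z$ with memory
parameter $p\in(3/4,1)$ and $\Pp(S_1=1)=q\in[0,1]$, and write $a=2p-1$. Trinas and
Valle showed that
\[
 \lim_{n\to\infty}\ \sup_{\substack{j\in\Z\\ j\equiv n\ ({\rm mod}\ 2)}}
 \left|\frac{n^a}{2}\Pp(S_n=j)-f_{q,a}\!\left(\frac{j}{n^a}\right)\right|=0,
\]
where $f_{q,a}$ is the density of $\lim_n S_n/n^a$. We deduce this theorem from the
single estimate
\[
 \sin^2(t)\,\bigl|\E[e^{itS_n}]\bigr|\leq C_a\,n^{-2a},
\]
which follows from the product rule and the triangle inequality. Fourier inversion
and dominated convergence finish the proof. The argument has no boundary cases and
uses neither interpolation nor compactness. The existence and continuity of
$f_{q,a}$, previously an input, are part of the conclusion.
\end{abstract}

\section{Introduction}

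In the Elephant Random Walk (ERW) of Sch\"utz and Trimper \cite{schutz-trimper},
each step copies a uniformly chosen earlier step with probability $p$ and takes the
opposite direction otherwise. For $p>3/4$ the walk is superdiffusive: with $a=2p-1$,
the ratio $S_n/n^a$ has an almost sure limit $\mathcal{L}_{q,a}$, whose law depends
on the bias $q$ of the first step \cite{baur-bertoin,bercu}. By analysing a
distributional fixed-point equation, Gu\'erin, Laulin and Raschel
\cite[Theorem 1.3]{guerin-laulin-raschel} showed that this law has a smooth, bounded
and positive density $f_{q,a}$.

The corresponding uniform local limit theorem is due to Trinas and Valle
\cite[Theorem 3.1]{trinas-valle}. They prove two supremum bounds, one for the
probability mass function (p.m.f.) of $S_n$ and one for its first difference, each
with a separate check at the ends of the support. They then interpolate the p.m.f.
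to obtain an equicontinuous family of densities, and conclude with a converse to
Scheff\'e's theorem due to Boos \cite{boos} and the density theorem of
\cite{guerin-laulin-raschel}. Pemmasani \cite[Lemma A.1]{pemmasani} used their
difference recurrence to obtain locally uniform convergence of the rescaled
differences of the p.m.f. as well. The local limit theorem has since been applied to
last returns \cite{trinas} and to escape times \cite{mohamed}.

We give a shorter proof, along the classical Fourier route to local limit theorems
\cite[Section XV.5]{feller}. That route requires an integrable majorant for the
rescaled characteristic functions. For independent steps the majorant comes from a
product formula, which the ERW lacks. In the range $p\leq3/4$, Murahara and Tokumitsu
\cite{murahara-tokumitsu} carried out the Fourier analysis, with optimal rates, by
means of elephant polynomials and random recursive trees. Our observation is that in
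the superdiffusive range it is enough to multiply the characteristic function by
$\sin^2 t$. For large $n$, the sum of the absolute values of the Fourier coefficients
of this product shrinks by a factor $1-2a/n$ at each step. It is therefore
$O(n^{-2a})$, and after rescaling this gives a majorant of order $s^{-2}$.

The algebra behind this observation has precedents. The recurrence
\eqref{eq:cf-rec} for the characteristic function is known; see
\cite{elephant-polynomials} and \cite[Section 2]{murahara-tokumitsu}. The fact that
differences of the p.m.f. obey closed recurrences which contract is the key idea of
\cite{trinas-valle}, and our identity \eqref{eq:weighted-rec} is the Fourier form of
the second-order case of \cite[(4.10)]{trinas-valle}. What is new here is to
estimate that second difference in $\ell^1$ and to read the result as a bound on the
characteristic function. In $\ell^1$ each coefficient can be followed on its own, so
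the ends of the support need no attention. The one resulting estimate replaces the
two supremum bounds, the interpolation, the lemma of Boos and the appeal to
\cite{guerin-laulin-raschel}.

Section \ref{sec:recurrence} proves the estimate and Section \ref{sec:llt} deduces
the theorem. We do not revisit the computer-assisted bounds on log-concavity
thresholds that form the second part of \cite{trinas-valle}.

\section{The ERW and the characteristic function recurrence}\label{sec:recurrence}

Fix $p\in(1/2,1)$ and $q\in[0,1]$, and put $a=2p-1\in(0,1)$. The first step $X_1$
equals $1$ with probability $q$ and $-1$ otherwise. Given $X_1,\ldots,X_n$, we pick
$U$ uniformly in $\{1,\ldots,n\}$ and, independently, let $X_{n+1}=X_U$ with
probability $p$ and $X_{n+1}=-X_U$ with probability $1-p$. The ERW is
$S_n=X_1+\cdots+X_n$. By construction,
\begin{equation}\label{eq:drift}
 \E[X_{n+1}\mid X_1,\ldots,X_n]=\frac{aS_n}{n}.
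\end{equation}

Let $\varphi_n(t):=\E[e^{itS_n}]$. Since $e^{itX_{n+1}}=\cos t+iX_{n+1}\sin t$,
equation \eqref{eq:drift} gives
\begin{equation}\label{eq:cf-rec}
 \varphi_{n+1}(t)
 =\E\Bigl[e^{itS_n}\Bigl(\cos t+\frac{iaS_n}{n}\sin t\Bigr)\Bigr]
 =\cos(t)\,\varphi_n(t)+\frac an\sin(t)\,\varphi_n'(t).
\end{equation}

\begin{proposition}\label{prop:decay}
Let $N=\lceil 4a/(1-a)\rceil$. For all $n\geq1$ and $t\in\R$,
\begin{equation}\label{eq:decay}
 \sin^2(t)\,|\varphi_n(t)|\leq\left(\frac Nn\right)^{2a}.
\end{equation}
\end{proposition}

\begin{proof}
As $|S_n|\leq n$, we can write
\[
 \psi_n(t):=\sin^2(t)\,\varphi_n(t)=\sum_{|j|\leq n+2}c_{n,j}\,e^{ijt},
 \qquad
 \|\psi_n\|:=\sum_j|c_{n,j}|.
\]
The absolute values of the coefficients of
$\sin^2t=\frac12-\frac14e^{2it}-\frac14e^{-2it}$ add up to $1$, and so do those of
$\varphi_n$. Hence $|\psi_n(t)|\leq\|\psi_n\|\leq1$, which settles the case
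$n\leq N$.

By the product rule,
$\sin^3(t)\,\varphi_n'(t)=\sin(t)\,\psi_n'(t)-2\cos(t)\,\psi_n(t)$. Multiplying
\eqref{eq:cf-rec} by $\sin^2t$ therefore gives
\begin{equation}\label{eq:weighted-rec}
 \begin{aligned}
 \psi_{n+1}(t)
 &=\Bigl(1-\frac{2a}{n}\Bigr)\cos(t)\,\psi_n(t)+\frac an\sin(t)\,\psi_n'(t)\\
 &=\sum_{|j|\leq n+2}c_{n,j}
 \left(\frac{n-2a+aj}{2n}\,e^{i(j+1)t}+\frac{n-2a-aj}{2n}\,e^{i(j-1)t}\right).
 \end{aligned}
\end{equation}
The two fractions in the last line add up to $1-2a/n$. For $n\geq N$ both are
nonnegative, because $n-2a-a|j|\geq(1-a)n-4a\geq0$. The triangle inequality and the
convexity bound $1-2ax\leq(1+x)^{-2a}$ now yield
\[
 \|\psi_{n+1}\|\leq\Bigl(1-\frac{2a}{n}\Bigr)\|\psi_n\|
 \leq\Bigl(\frac{n}{n+1}\Bigr)^{2a}\|\psi_n\|,
 \qquad n\geq N.
\]
Starting from $\|\psi_N\|\leq1$, we get $\|\psi_n\|\leq(N/n)^{2a}$ for all $n\geq N$.
\end{proof}

\section{The local limit theorem by Fourier inversion}\label{sec:llt}

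From now on $a\in(1/2,1)$. The only fact about the ERW that we quote is the one
which defines the limit: for every $q\in[0,1]$ there is a real random variable
$\mathcal{L}_{q,a}$ such that
\begin{equation}\label{eq:limit}
 \frac{S_n}{n^a}\longrightarrow\mathcal{L}_{q,a}\quad\text{almost surely};
\end{equation}
see \cite{baur-bertoin} and \cite[Theorem 3.7]{bercu}. (To recall why, put
$\gamma_n=\prod_{k<n}(1+a/k)\sim n^a/\Gamma(1+a)$. By \eqref{eq:drift},
$S_n/\gamma_n$ is a martingale. Its increments are at most $2/\gamma_{n+1}$ in
absolute value, so it is bounded in $L^2$.)

\begin{theorem}[Uniform superdiffusive local limit theorem]\label{thm:llt}
For every $a\in(1/2,1)$ and $q\in[0,1]$, the random variable $\mathcal{L}_{q,a}$ has
a bounded continuous density $f_{q,a}$, and
\begin{equation}\label{eq:llt}
 \lim_{n\to\infty}\ \sup_{\substack{j\in\Z\\ j\equiv n\ ({\rm mod}\ 2)}}
 \left|\frac{n^a}{2}\Pp(S_n=j)-f_{q,a}\!\left(\frac{j}{n^a}\right)\right|=0.
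\end{equation}
\end{theorem}

\begin{proof}
Define
\[
 \Phi_n(s):=\varphi_n(s/n^a)\,\mathbf{1}_{\{|s|\leq\pi n^a/2\}},
 \qquad
 \Phi(s):=\E[e^{is\mathcal{L}_{q,a}}].
\]
By \eqref{eq:limit}, $\Phi_n\to\Phi$ pointwise. Since $|\sin t|\geq2|t|/\pi$ for
$|t|\leq\pi/2$, Proposition \ref{prop:decay} gives
\[
 |\Phi_n(s)|\leq\min\left\{1,\frac{\pi^2N^{2a}}{4s^2}\right\}.
\]
By dominated convergence, $\Phi$ is integrable and $\Phi_n\to\Phi$ in $L^1(\R)$. The
Fourier inversion theorem \cite[Section XV.3]{feller} then shows that
$\mathcal{L}_{q,a}$ has the bounded continuous density
\begin{equation}\label{eq:inversion-limit}
 f_{q,a}(x)=\frac1{2\pi}\int_\R e^{-isx}\,\Phi(s)\,ds.
\end{equation}

If $j\equiv n\pmod 2$, then $S_n-j$ is even, so
$\frac1\pi\int_{-\pi/2}^{\pi/2}e^{it(S_n-j)}\,dt=\mathbf{1}_{\{S_n=j\}}$. Taking
expectations and substituting $t=s/n^a$, we obtain
\begin{equation}\label{eq:inversion-lattice}
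 \frac{n^a}{2}\Pp(S_n=j)=\frac1{2\pi}\int_\R e^{-isj/n^a}\,\Phi_n(s)\,ds.
\end{equation}
By \eqref{eq:inversion-limit} and \eqref{eq:inversion-lattice}, the supremum in
\eqref{eq:llt} is at most $\frac1{2\pi}\int_\R|\Phi_n(s)-\Phi(s)|\,ds$, which tends
to $0$.
\end{proof}

A law has at most one continuous density, so $f_{q,a}$ is the function that appears
in \cite{guerin-laulin-raschel,trinas-valle}. The convergence in \eqref{eq:llt} is
also uniform in $q$, since both terms inside the absolute value are affine in $q$.

\begin{remark}[Higher powers of the sine]
The proof of Proposition \ref{prop:decay} applies to $\sin^r(t)\,\varphi_n(t)$ for
any integer $r\geq1$. The frequencies now satisfy $|j|\leq n+r$, the number $2a$ in
\eqref{eq:weighted-rec} becomes $ra$, and we find
\[
 |\sin t|^r\,|\varphi_n(t)|\leq\left(\frac{N_r}{n}\right)^{ra},
 \qquad N_r=\left\lceil\frac{2ra}{1-a}\right\rceil.
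\]
Fix $m\geq1$ and take $r=m+2$. Then the functions $|s|^m|\Phi_n(s)|$ have a common
integrable majorant, so \eqref{eq:inversion-limit} may be differentiated $m$ times.
Thus $f_{q,a}$ is smooth. Now put $u_n(j)=\Pp(S_n=j)$ and
$\delta u(j)=u(j+1)-u(j-1)$. Applying $\frac{n^a}{2}\delta$ to
\eqref{eq:inversion-lattice} multiplies the integrand by $-in^a\sin(s/n^a)$, which is
bounded by $|s|$ and tends to $-is$. Dominated convergence gives
\[
 \lim_{n\to\infty}\ \sup_{\substack{j\in\Z\\ j\equiv n+m\ ({\rm mod}\ 2)}}
 \left|\Bigl(\frac{n^a}{2}\Bigr)^{m+1}\delta^mu_n(j)
 -f_{q,a}^{(m)}\!\left(\frac{j}{n^a}\right)\right|=0.
\]
This recovers the smoothness assertion of \cite[Theorem 1.3]{guerin-laulin-raschel},
and the convergence of differences in \cite[Lemma A.1]{pemmasani} with uniformity on
the whole line.
\end{remark}

\end{document}
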